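\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Orbifold Zhu theory for arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\bs}{\backslash}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
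\newtheorem{rem}{Remark}[section]

\begin{document}

\maketitle

\begin{abstract}
  We construct a cohomological orbifold of the vertex algebra of an
  indefinite even lattice by an arithmetic group. It is a vertex
  operator superalgebra with finite dimensional weight spaces, built
  from the cohomology of special cycles. It is not rational, not
  $C_2$-cofinite and not finitely generated. Nevertheless it carries a
  modular invariant system of trace functions, whose values at the
  vacuum are the Kudla-Millson series divided by a power of $\eta$.
\end{abstract}

\section{Introduction}

Zhu \cite{Z} showed that $\SL_2(\Z)$ acts on the trace functions of a
rational $C_2$-cofinite vertex operator algebra (VOA). Dong, Li and
Mason \cite{DLM} added a finite automorphism group, Miyamoto \cite{M}
added intertwining operators, and Yamauchi \cite{Y} treated the two
together. Riesen \cite{R} has since proved that strong rationality
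passes to the orbifold by any finite group. All of these results rest
on a cofiniteness condition. Rationality implies $C_2$-cofiniteness
for simple VOAs of CFT type which are strongly finitely generated
\cite{DGRZ} or unitary \cite{DRXZ}. Whether it always does is the
basic open question here, and we do not settle it. Our result lies in
another direction: we obtain an orbifold theory with modular
invariance in which the group is infinite and cofiniteness fails.

Let $L$ be an even lattice of signature $(r,s)$ with $r,s\geq1$. Put
$n=r+s$ and $A=L^\circ/L$, where $L^\circ$ is the dual lattice. The
lattice vertex algebra $V_L$ is a sum of Fock spaces $M(\lambda)$. Its
weights are unbounded below and its weight spaces are infinite
dimensional, so it has no character. Let $\Gamma$ be a sufficiently
small subgroup of finite index in $\Or(L)$, as specified in Section 2.
Taking fixed points of $\Gamma$ discards every $M(\lambda)$ for which
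the orbit of $\lambda$ is infinite. We use cohomology with supports
instead. Let $D$ be the space of negative definite $s$-planes in
$\R\otimes L$, and let $D_\lambda$ consist of the planes orthogonal to
$\lambda$. Write $X=\Gamma\bs D$ and
$X_\lambda=\Gamma_\lambda\bs D_\lambda$, where $\Gamma_\lambda$ is the
stabilizer of $\lambda$. For $\alpha\in A$ define a space $W^\alpha$
whose part of weight $m$ and degree $d$ is
\begin{equation}\label{W}
  W^{\alpha,d}_m=\delta_{\alpha,0}\,H^d(X,M(0)_m)\ \oplus
  \bigoplus_{\lambda\in\Gamma\bs\alpha,\ (\lambda,\lambda)>0}
  H^{d-s}(X_\lambda,M(\lambda)_m).
\end{equation}
Our first theorem is the following (Theorem \ref{algebra} and
Proposition \ref{infinite}).
\medskip\\
\textbf{Theorem 1.}
{\it The space $W=W^0$ is a vertex operator superalgebra of central
charge $n$, with parity $d \bmod 2$. Each $W^\alpha$ is a $W$-module
with non-negative weights and finite dimensional weight spaces. The
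lattice intertwining operators induce intertwining operators of type
$W^\alpha\times W^\beta\to W^{\alpha+\beta}$. The algebra $W$ is not
rational, not $C_2$-cofinite and not finitely generated.}
\medskip

We define a trace function $S_\alpha(u,\tau)\in H^*(X,\C)$ for
$u\in W$ by weighting the trace over $M(\lambda)$ with the class of the
cycle $X_\lambda$. Let $W_{[k]}$ be the weight $k$ space for Zhu's
operator $L[0]$, and write $\e(t)=e^{2\pi it}$ and $q=\e(\tau)$. Our
second theorem is the following (Theorems \ref{one point},
\ref{modular} and \ref{super}).
\medskip\\
\textbf{Theorem 2.}
{\it The functions $S_\alpha$ converge on the upper half plane and are
1-point functions on the torus for $W$. For $u\in W_{[k]}$ they
satisfy
\begin{equation}\label{law}
\begin{split}
  S_\alpha(u,\tau+1)&=\e\big((\alpha,\alpha)/2-n/24\big)S_\alpha(u,\tau),\\
  S_\alpha(u,-1/\tau)&=\tau^k\,\frac{i^s}{\sqrt{|A|}}
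     \sum_{\beta\in A}\e(-(\alpha,\beta))\,S_\beta(u,\tau).
\end{split}
\end{equation}
If $s=2$ and $r\geq3$, then no $S_\alpha$ is zero. If in addition $r$
is odd, then the ordinary supertraces
$\str_{W^\alpha}o(u)q^{L(0)-n/24}$ also converge and satisfy
\eqref{law}, and they are non-zero for $u=\vac$.}
\medskip

Let us say what is taken from earlier work. For $u=\vac$ the law
\eqref{law} is the theorem of Kudla and Millson \cite{KM}, and its
extension to local coefficients is essentially that of Funke and
Millson \cite{FM}. The supercharacters are Eisenstein series of volumes
(cf.\ \cite{K}) divided by $\eta^n$. We use the description of the
Kudla-Millson form as a Thom form \cite{G,Br}. Vertex algebras have been
obtained from sheaf cohomology before, notably in \cite{MSV}. What is
new, to our knowledge, is the algebra $W$ with its modules and
intertwining operators, and the fact that these classical series are its
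trace functions. The proof differs from those in \cite{Z,DLM,Y} in
that no differential equation is available. Cyclicity of the trace is
replaced by a geometric fact: along $D_\mu$, the cycles $D_\lambda$ and
$D_{\lambda+\mu}$ have the same equation.

Section 2 fixes notation and recalls the Kudla-Millson form. Section 3
constructs $W$. Section 4 defines the trace functions and proves Zhu's
relations for them. Section 5 proves the transformation law.

\section{Basic definitions}

In a vertex operator superalgebra we take the weights to be integers,
independently of the parity. Put $\h=\C\otimes L$. For $\lambda\in\h$
let $M(\lambda)=M(0)\otimes e^\lambda$ be the Fock module, with lowest
weight $(\lambda,\lambda)/2$. For $\alpha\in A$ put
$V^\alpha=\bigoplus_{\lambda\in\alpha}M(\lambda)$.

We recall the following from \cite{DL}. The space $V^0=V_L$ is a
conformal vertex algebra of central charge $n$, and each $V^\alpha$ is a
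module. There are intertwining operators $I_{\alpha,\beta}$ of type
$V^\alpha\times V^\beta\to V^{\alpha+\beta}$, where $I_{0,\beta}$ is the
module vertex operator. On $M(\lambda)\otimes M(\mu)$ they are
$\varepsilon(\lambda,\mu)$ times the normalized Heisenberg intertwining
operator. Here $\varepsilon(\lambda,\mu)$ is a root of unity depending
only on $\lambda,\mu$ modulo $NL^\circ$, for a suitable $N$ with
$NL^\circ\subset L$.

Fix a torsion-free subgroup $\Gamma$ of finite index in $\Or(L)$ which
acts trivially on $L^\circ/NL^\circ$ and lies in the identity component
of $\Or(\R\otimes L)$. The action
$\gamma(v\otimes e^\lambda)=\gamma v\otimes e^{\gamma\lambda}$ preserves
each $V^\alpha$, fixes $\vac$ and $\omega$, and commutes with the
$I_{\alpha,\beta}$.

The space $D$ is contractible, and $\Gamma$ acts freely and properly on
it. We identify $\Gamma$-equivariant sheaves on $D$ with sheaves on $X$,
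and $\Gamma$-modules with local systems. Let $E$ be the tautological
bundle on $D$, with metric $|v|^2=-(v,v)$ and a fixed orientation. For
$x\in\R\otimes L$ let $\sigma_x(z)$ be the orthogonal projection of $x$
to the plane $z$. This is a section of $E$ with zero set $D_x$, and it
is linear in $x$. Hence
\begin{equation}\label{key}
  \sigma_{\lambda+\mu}=\sigma_\lambda\ \text{ on }D_\mu,
  \qquad D_\lambda\cap D_\mu\subset D_{\lambda+\mu}.
\end{equation}
The form $(x,x)_z=(x,x)+2|\sigma_x(z)|^2$ is positive definite,
uniformly for $z$ in a compact set. Put
$\alpha^+=\{\lambda\in\alpha\mid D_\lambda\neq\emptyset\}$.

\begin{lem}\label{geometry}
  (i) A non-zero $\lambda\in\alpha$ lies in $\alpha^+$ if and only if
  $(\lambda,\lambda)>0$. In this case $\sigma_\lambda$ is transverse to
  the zero section, and $D_\lambda$ is contractible.\\
  (ii) For each $m$, the vectors $\lambda\in\alpha^+$ with
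  $(\lambda,\lambda)\leq2m$ form finitely many $\Gamma$-orbits, and the
  corresponding family $(D_\lambda)$ is locally finite.
\end{lem}

\pf
The complement $z^\perp$ is positive definite. If
$(\lambda,\lambda)>0$, then $D_\lambda$ is the symmetric space of
negative $s$-planes in $\lambda^\perp$. At $z\in D_\lambda$ the
derivative of $\sigma_\lambda$ sends
$\xi\in\mathrm{Hom}(z,z^\perp)=T_zD$ to $\pm\xi^*\lambda$, so it is
onto. This proves (i). The finiteness of the number of orbits of a
given non-zero norm is classical \cite{BH}. On $D_\lambda$ we have
$(\lambda,\lambda)_z=(\lambda,\lambda)$, which gives the local
finiteness.
\qed
\medskip

Let $U$ be the Mathai-Quillen form \cite{MQ} on the total space of $E$.
It is a closed invariant $s$-form with fibre integral $1$. We scale it
so that its coefficients are polynomials in the fibre variable $v$
times $e^{-2\pi|v|^2}$. Put $\psi(x)=\sigma_x^*U$. By \cite{G,Br},
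$\psi(x)e^{-\pi(x,x)}$ is a constant multiple of the Kudla-Millson form.
Thus at a point $z$,
$$
  \psi(x)=(e^{-\Delta/8\pi}P)(x_+)\,e^{-2\pi|\sigma_x(z)|^2}.
$$
Here $x_+$ is the projection of $x$ to $z^\perp$, $\Delta$ is the
Laplacian there, and $P$ is a homogeneous polynomial of degree $s$ with
values in $\bigwedge^sT_z^*D$. For $y=\mathrm{Im}\,\tau>0$ put
$$
  \varphi_\tau(x)=\psi(\sqrt y\,x)\,\e(\tau(x,x)/2).
$$
This and its derivatives are bounded, locally on $D$, by polynomials
times $e^{-\pi y(x,x)_z}$. The formula for the Fourier transform of
Hermite functions (cf.\ Section 3 of \cite{Bo}) gives
\begin{equation}\label{fourier}
\begin{split}
  \varphi_\tau(-x)&=(-1)^s\varphi_\tau(x),\\
  \int\varphi_{-1/\tau}(x)\,\e(-(x,\xi))\,dx
   &=(-i)^s(-i\tau)^{n/2}\varphi_\tau(\xi).
\end{split}
\end{equation}
Finally, for a smooth path $x_t$, Cartan's formula gives
\begin{equation}\label{homotopy}
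  \frac{d}{dt}\psi(x_t)
  =d\big(\sigma_{x_t}^*\,\iota(\sigma_{\dot x_t})U\big),
\end{equation}
where $\iota$ denotes contraction with a vertical vector. The primitive
on the right is equivariant and has the same Gaussian decay as
$\psi(x_t)$.

\section{The cohomological orbifold}

\subsection{Sheaves and operations}

For a closed subset $Z\subset D$ let $\C_Z$ be the constant sheaf on $Z$
extended by zero. Define an equivariant sheaf
$$
  \G^\alpha_m=\bigoplus_{\lambda\in\alpha}
     \C_{D_\lambda}\otimes M(\lambda)_m^*.
$$
By Lemma \ref{geometry} the sum is locally finite, and it is zero for
$m<0$. Its stalk at $z$ is dual to the weight $m$ part of
$$
  V^\alpha(z)=\bigoplus_{\lambda\in\alpha\cap z^\perp}M(\lambda).
$$

\begin{df}
  We set $W^{\alpha,d}_m=\Ext_X^d(\G^\alpha_m,\C_X)$ and
  $W^\alpha=\bigoplus_{m,d}W^{\alpha,d}_m$.
\end{df}

\begin{lem}\label{size}
  This agrees with \eqref{W}, and $W^\alpha_m=\bigoplus_dW^{\alpha,d}_m$
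  is finite dimensional.
\end{lem}

\pf
The summand $\lambda=0$ is a local system and contributes
$H^d(X,M(0)_m)$. Let $0\neq\lambda\in\alpha^+$. The map
$\pi_\lambda:X_\lambda\to X$ is a proper immersion by Lemma
\ref{geometry}, and its normal bundle is the oriented bundle $E$. The
orbit of $\lambda$ contributes the sheaf $\pi_{\lambda*}M(\lambda)_m^*$.
Since $\pi_\lambda^!\C=\C[-s]$, adjunction gives
$H^{d-s}(X_\lambda,M(\lambda)_m)$. Only finitely many orbits occur. Each
$X_\lambda$ is a torsion-free arithmetic quotient, so it has the
homotopy type of a finite complex \cite{BS}.
\qed

\begin{df}
  An {\it operation} is a $\Gamma$-equivariant linear map
  $$
    f:V^{\alpha_1}_{m_1}\otimes\cdots\otimes V^{\alpha_k}_{m_k}
      \to V^{\alpha}_m,\qquad \alpha=\alpha_1+\cdots+\alpha_k,
  $$
  which sends $M(\lambda_1)\otimes\cdots\otimes M(\lambda_k)$ into
  $M(\lambda_1+\cdots+\lambda_k)$. For $k=0$ this means an invariant
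  vector in $M(0)_m$.
\end{df}

By \eqref{key} there are restriction maps
$$
  \C_{D_{\lambda_1+\cdots+\lambda_k}}\to
  \C_{D_{\lambda_1}\cap\cdots\cap D_{\lambda_k}}
  =\C_{D_{\lambda_1}}\otimes\cdots\otimes\C_{D_{\lambda_k}}.
$$
Tensoring them with the transposes of the components of $f$ gives a
morphism
$$
  f^t:\G^\alpha_m\to\G^{\alpha_1}_{m_1}\otimes\cdots\otimes
  \G^{\alpha_k}_{m_k}
$$
of sheaves on $X$. View $u_j\in W^{\alpha_j,d_j}_{m_j}$ as a morphism
$\G^{\alpha_j}_{m_j}\to\C[d_j]$ in the derived category, and set
$$
  f_*(u_1,\dots,u_k)=(u_1\otimes\cdots\otimes u_k)\circ f^t
  \ \in W^{\alpha,\,d_1+\cdots+d_k}_m.
$$

\begin{lem}\label{functor}
  The assignment $f\mapsto f_*$ is linear and preserves identities and
  compositions. It respects permutations of the arguments, with the
  Koszul sign. If $f$ vanishes on $\bigotimes_jV^{\alpha_j}(z)_{m_j}$
  for every $z\in D$, then $f_*=0$.
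\end{lem}

\pf
Operations preserve the spaces $V^\alpha(z)$, and the stalk of $f^t$ at
$z$ is the transpose of the restriction of $f$ to them. A morphism of
sheaves is determined by its stalks. So $f\mapsto f^t$ is linear,
reverses compositions and respects permutations, and $f^t=0$ under the
last hypothesis. The derived category of sheaves of $\C$-vector spaces
is symmetric monoidal, and its symmetry on $\C[d]\otimes\C[d']$ is
$(-1)^{dd'}$. The assertions follow.
\qed

\subsection{Vertex operators and intertwining operators}

The vectors $\vac$ and $\omega$ are operations with $k=0$. They define
elements of $W$ of degree $0$, for which we keep the same names. On
$V^\alpha_{m_1}\otimes V^\beta_{m_2}$ write
$I_{\alpha,\beta}(\cdot,x)=\sum_mf_m\,x^{m-m_1-m_2}$, where $f_m$ takes
values in weight $m$. Each $f_m$ is an operation. For
$u\in W^\alpha_{m_1}$ and $v\in W^\beta_{m_2}$ define
$$
  J_{\alpha,\beta}(u,x)v=\sum_{m\geq0}(f_m)_*(u,v)\,x^{m-m_1-m_2}.
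$$

\begin{thm}\label{algebra}
  $(W,J_{0,0},\vac,\omega)$ is a vertex operator superalgebra of
  central charge $n$. Each $(W^\beta,J_{0,\beta})$ is an ordinary
  module on which $L(0)$ is the weight operator, and $J_{\alpha,\beta}$
  is an intertwining operator.
\end{thm}

\pf
Lower truncation is clear, and Lemma \ref{size} gives the finiteness of
the weight spaces. Consider the vacuum and creation axioms, the
Virasoro relations, the formula for $L(0)$ and the $L(-1)$-derivative
property. On fixed weight spaces, each coefficient of each of these is
a finite linear identity among compositions of operations. They pass
to $W$ by Lemma \ref{functor}.

It remains to prove the Jacobi identity. Fix the weights of the three
arguments and a coefficient of the identity. For $V_L$ this coefficient
has the form $\sum_{j\geq0}g_j=0$, the sum being finite on each tensor.
Here $g_j$ is a combination of three compositions of two binary
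operations, and in one of them the first two arguments are exchanged.
The intermediate weights in $g_j$ tend to $-\infty$ with $j$. Choose
$j_0$ such that they are negative for $j>j_0$. The spaces
$V^\alpha(z)$ have no negative weights. So on these spaces $g_j$
vanishes for $j>j_0$, and therefore so does $\sum_{j\leq j_0}g_j$. By
Lemma \ref{functor}, $(g_j)_*=0$ for $j>j_0$ and
$\sum_{j\leq j_0}(g_j)_*=0$. This is the same coefficient of the Jacobi
identity for $J$, with the Koszul sign in the exchanged term.
\qed

\begin{rem}
  For $0\ne\lambda\in\alpha^+$ let $u_\lambda\in W^{\alpha,s}$ be given
  by $e^\lambda\in H^0(X_\lambda,M(\lambda))$. In
  $J(u_\lambda,x)u_\mu$ one cups the Thom classes of $D_{\lambda'}$ and
  $D_{\mu'}$ for $\lambda'\in\Gamma\lambda$ and $\mu'\in\Gamma\mu$,
  enlarges the support to $D_{\lambda'+\mu'}$, and takes
  $I(e^{\lambda'},x)e^{\mu'}$ as the coefficient. Thus the operator
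  product records how special cycles intersect inside one another.
\end{rem}

\begin{prop}\label{infinite}
  $W$ is not rational, not $C_2$-cofinite and not finitely generated.
\end{prop}

\pf
The part of positive degree is an ideal, with quotient $M(0)^\Gamma$.
So every $M(\lambda)$ with $\lambda\in\h$ is a $W$-module, and every
complex number is a lowest weight. Hence Zhu's algebra of $W$ is
infinite dimensional, which gives the first two claims.

Finitely many elements of $W$ involve finitely many orbits in \eqref{W}.
Multiplying by the summand $\lambda=0$ does not change the orbit. A
product with two factors from non-zero orbits has degree at least $2s$.
So in degree $s$, a finitely generated subalgebra involves finitely many
orbits. It therefore misses some $u_\lambda$.
\qed

\section{The space of trace functions}

\subsection{1-point functions on the torus}

We use Zhu's operators
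$Y[a,x]=Y(a,e^x-1)e^{x\,\mathrm{wt}\,a}=\sum_ja_{[j]}x^{-j-1}$ and the
Virasoro modes $L[j]$ of $\omega-\frac{n}{24}\vac$. For even $k\geq 2$
put
$$
  E_k(\tau)=-\frac{B_k}{k!}+\frac2{(k-1)!}\sum_{j\geq1}
   \frac{j^{k-1}q^j}{1-q^j},
$$
and put $E_k=0$ for odd $k$. The series $E_k$ is modular for $k\geq4$,
and
\begin{equation}\label{E2}
  E_2(-1/\tau)=\tau^2E_2(\tau)-\tau/2\pi i.
\end{equation}

Following \cite{Z,DLM,Y}, a {\it 1-point function on the torus} is a
function $S(u,\tau)$, linear in $u\in W$, with the following
properties. We allow values in a finite dimensional space.
\medskip\\
(C1) $S(u,\tau)$ is holomorphic on the upper half plane.
\smallskip\\
(C2) For all $a,b\in W$, the functional $S(\cdot,\tau)$ vanishes on
\begin{equation}\label{relations}
  a_{[0]}b\qquad\text{and}\qquad
  a_{[-2]}b+\sum_{l\geq2}(2l-1)E_{2l}(\tau)\,a_{[2l-2]}b.
\end{equation}
(C3) For $u\in W_{[k]}$,
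$$
  S(L[-2]u,\tau)=\Big(q\frac{d}{dq}+kE_2(\tau)\Big)S(u,\tau)
   +\sum_{l\geq2}E_{2l}(\tau)S(L[2l-2]u,\tau).
$$
By Zhu's recursion, the trace over any ordinary module of any VOA
satisfies (C2) and (C3) as a formal series. This needs no cofiniteness.

For $v\in M(0)$ write
$$
  T_\lambda(v,\tau)=\tr_{M(\lambda)}o(v)q^{L(0)-n/24}
   =\eta(\tau)^{-n}q^{(\lambda,\lambda)/2}F(v,\lambda,\tau).
$$
For $v=h_1[-k_1]\cdots h_l[-k_l]\vac$ it is known \cite{DMN,MT} that
\begin{equation}\label{wick}
  F(v,\lambda,\tau)=\sum\ \prod_{\{a,b\}}c(k_a,k_b)(h_a,h_b)
   E_{k_a+k_b}(\tau)\ \prod_{a}\delta_{k_a,1}(h_a,\lambda).
\end{equation}
The sum is over the partial matchings of $\{1,\dots,l\}$. The first
product is over matched pairs and the second over unmatched indices.
The $c(k,k')$ are constants, and $c(1,1)=1$. In particular $F$ is a
polynomial in $\lambda$.

\subsection{Theta classes}

Let $f$ be an $\Or(\h)$-equivariant polynomial map from $\h$ to a finite
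dimensional representation $B$. For $0\neq\lambda\in\alpha^+$ let
$[\lambda,f]\in H^s(X,B)$ be the Gysin image of
$f(\lambda)\in H^0(X_\lambda,B)$. Let $[0,f]$ be the Euler class of $E$
times $f(0)$. The next lemma goes back to \cite{KM,FM}.

\begin{lem}\label{theta}
  The series $\sum_{\lambda\in\alpha}\varphi_\tau(\lambda)f(\lambda)$
  converges to a closed $B$-valued form on $X$. Its class is the
  convergent series
  $\sum_{\lambda\in\Gamma\bs\alpha^+}[\lambda,f]\,
  q^{(\lambda,\lambda)/2}$.
\end{lem}

\pf
The Gaussian bound gives absolute and locally uniform convergence,
with all derivatives. A class in $H^s(X,B)$ is determined by its
integrals over finitely many compact cycles with coefficients in $B^*$.
So we may treat one orbit at a time.

For an orbit $O$ and $\rho>0$ put
$\xi_\rho=\sum_{\lambda\in O}\psi(\rho\lambda)f(\lambda)$. This
converges because $2|\sigma_\lambda(z)|^2-(\lambda,\lambda)_z$ is
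constant on $O$. By \eqref{homotopy} its class does not depend on
$\rho$. If $O=\{0\}$, then $\psi(0)$ is an Euler form of $E$. Otherwise
let $\rho\to\infty$. On a compact set, the terms for which
$\sigma_\lambda$ has no zero tend to $0$ uniformly, and so does their
sum. Finitely many terms remain. By transversality, each of these tends
to $f(\lambda)$ times the current of integration over $D_\lambda$. So
the class of $\xi_\rho$ is $[\lambda,f]$ if $O=\Gamma\lambda$ lies in
$\alpha^+$, and it is $0$ otherwise.
\qed

\subsection{Trace functions}

Consider the form
$$
  \Omega_\alpha(\tau)=\sum_{\lambda\in\alpha}
    \psi(\sqrt y\,\lambda)\,T_\lambda(\cdot,\tau).
$$
It takes values in the dual of any given finite sum of weight spaces of
$M(0)$. For $u\in W$ let $u^0\in H^*(X,M(0))$ be its component with
$\lambda=0$.

\begin{df}
  The {\it trace function} of $W^\alpha$ is
  $S_\alpha(u,\tau)=u^0\cup[\Omega_\alpha(\tau)]\in H^*(X,\C)$, where
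  the coefficients are contracted.
\end{df}

Lemma \ref{theta} and \eqref{wick} give
\begin{equation}\label{expansion}
  S_\alpha(u,\tau)=\eta(\tau)^{-n}\sum_{\lambda\in\Gamma\bs\alpha^+}
    u^0\cup[\lambda,F(\cdot,\cdot,\tau)]\,q^{(\lambda,\lambda)/2}.
\end{equation}

\begin{thm}\label{one point}
  $S_\alpha$ is a 1-point function on the torus for $W$.
\end{thm}

\pf
By \eqref{wick} and \eqref{expansion}, $\eta^nS_\alpha(u,\tau)$ is a
finite sum of products of Eisenstein series with convergent $q$-series.
This gives (C1). The operators $L[j]$ act on $u^0$ through the
coefficients $M(0)$, and each $T_\lambda$ satisfies (C3). So (C3) holds
term by term in \eqref{expansion}.

For (C2), fix $\tau$ and take $a\in W_m$ and $b\in W_{m'}$. Let
$f:V^0_m\otimes V^0_{m'}\to M(0)$ be one of the two expressions
\eqref{relations}, computed in $V_L$ and projected to $M(0)$. Its image
lies in a finite sum $B$ of weight spaces. It is non-zero only on the
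summands $M(\mu)_m\otimes M(-\mu)_{m'}$. So $f^t$ factors as
$$
  B^*\to\mathcal F\subset\G^0_m\otimes\G^0_{m'},\qquad
  \mathcal F=\bigoplus_{\mu\in L}\C_{D_\mu}\otimes
    \big(M(\mu)_m\otimes M(-\mu)_{m'}\big)^*.
$$
The value of $S_\alpha$ on the corresponding element of $W$ is the
composite $(a\otimes b)\circ f^t\circ[\Omega_\alpha]$. Hence it is
enough to show that the image of $[\Omega_\alpha]$ in
$$
  H^s(X,\mathcal F)=\bigoplus_{\mu}
   H^s\big(X_\mu,(M(\mu)_m\otimes M(-\mu)_{m'})^*\big)
$$
is zero. This sum runs over finitely many orbits with
$D_\mu\ne\emptyset$. The component at $\mu$ is represented by the form
\begin{equation}\label{restricted}
  \sum_{\lambda\in\alpha}\psi(\sqrt y\,\lambda)|_{D_\mu}\
   T_\lambda(f(v\otimes v'),\tau),
   \qquad v\in M(\mu)_m,\ v'\in M(-\mu)_{m'}.
\end{equation}
If $\mu=0$, each term vanishes by (C2) for the $M(0)$-module
$M(\lambda)$.

Let $\mu\neq0$, so that $(\mu,\mu)>0$. Then
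$\bigoplus_{j\in\Z}M(j\mu)$ is a VOA containing $v$ and $v'$, and
$\bigoplus_{j\in\Z}M(\lambda+j\mu)$ is an ordinary module for it. Zhu's
recursion for this module gives
$$
  \sum_{j\in\Z}T_{\lambda+j\mu}(f(v\otimes v'),\tau)=0.
$$
By \eqref{key}, the pull-back of $\psi(\sqrt y\,\lambda)$ to $D_\mu$
depends only on $\lambda+\Z\mu$. The series \eqref{restricted} converges
absolutely, so we may sum it along these cosets. It is therefore zero.
\qed

\section{Modular invariance}

Define a formal power series in $w\in\h$ by
$$
  \Theta_\alpha(\tau,w)=\sum_{\lambda\in\Gamma\bs\alpha^+}
   \big[\lambda,\e((\cdot,w))\big]\,q^{(\lambda,\lambda)/2}.
$$
Its term of degree $j$ lies in $H^s(X,\Sym^j\h^*)$. Put
$\rho_{\alpha\beta}=i^s|A|^{-1/2}\e(-(\alpha,\beta))$.

\begin{prop}\label{jacobi}
  We have
  $$
    \Theta_\alpha(-1/\tau,w/\tau)=(-i\tau)^{n/2}\,
     \e\big((w,w)/2\tau\big)\sum_\beta\rho_{\alpha\beta}
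     \Theta_\beta(\tau,w).
  $$
\end{prop}

\pf
For $a,b\in\R\otimes L$ put
$$
  \theta_\alpha(\tau;a,b)=\sum_{\lambda\in\alpha}
   \varphi_\tau(\lambda+a)\,\e((\lambda+a/2,b)).
$$
Poisson summation and \eqref{fourier} give
\begin{equation}\label{poisson}
  \theta_\alpha(-1/\tau;a,b)=\frac{(-i)^s(-i\tau)^{n/2}}{\sqrt{|A|}}
   \sum_\beta\e((\alpha,\beta))\,\theta_\beta(\tau;-b,a).
\end{equation}
Next put
$$
  \Xi_t(a,w)=\sum_{\lambda\in\alpha}\psi(\sqrt y\,(\lambda+ta))\,
    q^{(\lambda,\lambda)/2}\,\e((\lambda,w)).
$$
Then $\theta_\alpha(\tau;a,b)=\e((a,a\tau+b)/2)\,\Xi_1(a,a\tau+b)$. The
Taylor coefficients of $\Xi_t$ at $a=w=0$ are closed forms on $X$ with
values in finite dimensional local systems. Summing \eqref{homotopy}
over $\lambda$ shows that their classes do not depend on $t$. At $t=0$
they are given by Lemma \ref{theta}. Hence, as formal power series,
$$
  [\theta_\alpha(\tau;a,b)]=\e((a,a\tau+b)/2)\,
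    \Theta_\alpha(\tau,a\tau+b).
$$
Now take $a=-w$ and $b=0$ in \eqref{poisson} and pass to classes. The
left side becomes $\e(-(w,w)/2\tau)\Theta_\alpha(-1/\tau,w/\tau)$. On
the right, $\theta_\beta(\tau;0,-w)$ becomes $\Theta_\beta(\tau,-w)$,
which equals $(-1)^s\Theta_{-\beta}(\tau,w)$ by \eqref{fourier}.
Replacing $\beta$ by $-\beta$ finishes the proof.
\qed

\begin{thm}\label{modular}
  The functions $S_\alpha$ satisfy \eqref{law}.
\end{thm}

\pf
The law for $\tau+1$ is clear from \eqref{expansion}. Put
$$
  \Psi_\alpha(\tau,w)=\eta(\tau)^{-n}
   \exp\big(-2\pi^2E_2(\tau)(w,w)\big)\,\Theta_\alpha(\tau,w).
$$
By \eqref{E2} and Proposition \ref{jacobi},
$\Psi_\alpha(-1/\tau,w/\tau)=\sum_\beta\rho_{\alpha\beta}
\Psi_\beta(\tau,w)$. So the term $\Psi^{(j)}_\alpha$ of degree $j$
transforms by the matrix $(\rho_{\alpha\beta})$ with weight $j$.

In \eqref{wick}, first choose the matched pairs for which
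$(k_a,k_b)\ne(1,1)$. These contribute modular forms for $\SL_2(\Z)$. In
a non-zero term, all the remaining indices have $k_a=1$. The sum over
the partial matchings of these indices is
$$
  \prod_a\Big(\frac{\partial_{h_a}}{2\pi i}\Big)
  \Big[\exp\big(-2\pi^2E_2(\tau)(w,w)\big)\,\e((\lambda,w))\Big]_{w=0}.
$$
Therefore there are $\Or(\h)$-equivariant maps
$R_j(\tau):M(0)_{[k]}\to\Sym^j\h$, whose matrix entries are modular
forms of weight $k-j$, such that
$$
  S_\alpha(u,\tau)=\sum_{j=0}^k\big(R_j(\tau)u^0\big)\cup
   \Psi^{(j)}_\alpha(\tau)\qquad(u\in W_{[k]}).
$$
Each summand transforms by $(\rho_{\alpha\beta})$ with weight $k$.
\qed
\medskip

Finally we compare $S_\alpha$ with the ordinary supertrace
$$
  Z_\alpha(u,\tau)=\str_{W^\alpha}o(u)q^{L(0)-n/24}.
$$

\begin{thm}\label{super}
  Let $s=2$ and $r\geq3$. Then $S_\alpha(\vac,\tau)\neq0$ for every
  $\alpha$. If $r$ is odd, then there are a compact curve $C\subset X$
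  and a constant $\kappa\ne0$ such that
  $$
    Z_\alpha(u,\tau)=\kappa\int_CS_\alpha(u,\tau)
    \qquad(u\in W,\ \alpha\in A).
  $$
  In particular, the $Z_\alpha$ converge and satisfy \eqref{law}, and
  $Z_\alpha(\vac,\tau)\neq0$.
\end{thm}

\pf
Here $D$ is a Hermitian domain of complex dimension $r$, open in the
quadric of isotropic lines in $\h$. Let $\mathcal L$ be the tautological
line bundle. A change of orientation of $E$ only changes the sign of
$S_\alpha$, so we may take $E=\mathcal L^{-1}$. Then the
$\sigma_\lambda$ are holomorphic. For $Y=X_\lambda$ of complex dimension
$d$, let $\vol(Y)>0$ be the integral of the $d$-th power of the
invariant Chern form of $\mathcal L$. It equals the degree of
$\mathcal L$ on the Baily-Borel compactification of $Y$ \cite{Mu}.

Some power $\mathcal L^l$ is very ample on the Baily-Borel
compactification of $X$, whose boundary has dimension at most one
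\cite{BB}. Since $r-1\geq2$, a general intersection of $r-1$ hyperplane
sections is a compact curve $C\subset X$. We have
\begin{equation}\label{degree}
  \int_C[0,1]=-l^{r-1}\vol(X),\qquad
  \int_C[\lambda,1]=l^{r-1}\vol(X_\lambda)\quad(\lambda\ne0).
\end{equation}
Every coset $\alpha$ contains vectors of positive norm, so
$\int_CS_\alpha(\vac,\tau)\neq0$.

Let $Q_d$ be the smooth quadric of dimension $d$. It has degree $2$. Its
Euler characteristic is $d+1$ for odd $d$ and $d+2$ for even $d$.
Harder's Gauss-Bonnet formula \cite{H} and Hirzebruch's proportionality
principle give $\chi(Y)=(-1)^d\chi(Q_d)\vol(Y)/2$. If $r$ is odd, then
$\chi(Q_r)=\chi(Q_{r-1})=r+1$. Comparing with \eqref{degree}, we get
\begin{equation}\label{euler}
  \chi(X_\lambda)=\kappa\int_C[\lambda,1],\qquad
  \kappa=\frac{r+1}{2\,l^{r-1}},
\end{equation}
for every $\lambda\in\alpha^+$, including $\lambda=0$.

If $u$ has positive degree, then $o(u)$ raises the degree and
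$S_\alpha(u,\tau)$ has degree greater than $2$. So both sides of the
asserted identity vanish. If $u$ has degree $0$, then
$u\in M(0)^\Gamma$, and $o(u)$ acts on $H^*(X_\lambda,M(\lambda)_m)$
through the coefficients. Computing with cellular cochains on a finite
complex, we see that its supertrace there is
$\chi(X_\lambda)\,\tr_{M(\lambda)_m}o(u)$. The shift by $s=2$ in
\eqref{W} does not change the parity. Hence
$$
  Z_\alpha(u,\tau)=\sum_{\lambda\in\Gamma\bs\alpha^+}
    \chi(X_\lambda)\,T_\lambda(u,\tau),
$$
and the identity follows from \eqref{expansion} and \eqref{euler}.
\qed

\end{document}
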